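\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PQ}{\mathbb P\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\hyp}{{\operatorname{hyp}}}
\newcommand{\irr}{{\operatorname{irr}}}
\newcommand{\reg}{{\operatorname{reg}}}

\begin{document}
\title[Exceptional strata: a short proof]{Exceptional strata of quadratic
differentials: A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and M\"oller that each of the eight
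exceptional strata of quadratic differentials in genus three and four has two
non-hyperelliptic components, told apart by the number of sections of one third
of the zero divisor.
\par
The deformation invariance of this number comes from a determinantal dimension
bound. Connectedness comes from Bertini's theorem and two parameter counts, which
are uniform in the signature.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider pairs $(X,q)$, where $X$ is a compact Riemann surface and $q$ is a
quadratic differential with at most simple poles that is not the square of an
abelian differential. Fixing the orders $d_1,\ldots,d_s$ of the zeros and poles
of $q$ defines the stratum $\QQ(d_1,\ldots,d_s)$.
\par
The connected components of strata are usually easy to tell apart. For abelian
differentials, hyperellipticity and spin parity suffice, by Kontsevich and Zorich
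\cite{KZ03}. For quadratic differentials, Lanneau \cite{Lan04,Lan08} showed that
hyperellipticity suffices outside a few \emph{exceptional} strata in genus three
and four, where an extra component was detected by computing Rauzy classes. Chen
and M\"oller \cite{CM14} completed the list of these strata and found an algebraic
invariant for their components. We give a new proof of their classification, which
consists of the following two statements. Here $\divisor(q)_0$ is the divisor of
zeros of $q$.
\par
\begin{theorem} \label{thm:g3}
In each of the genus three strata $\QQ(9,-1)$, $\QQ(6,3,-1)$ and $\QQ(3,3,3,-1)$
there are exactly two connected components. The number
$$h^0(X,\divisor(q)_0/3)$$
equals $1$ at every point of one of them and $2$ at every point of the other.
\end{theorem}
\par
\begin{theorem} \label{thm:g4}
In each of the genus four strata $\QQ(12)$, $\QQ(9,3)$, $\QQ(6,6)$, $\QQ(6,3,3)$
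and $\QQ(3,3,3,3)$ there are exactly two non-hyperelliptic connected components.
The number
$$h^0(X,\divisor(q)/3)$$
equals $1$ at every point of one of them and $2$ at every point of the other.
\end{theorem}
\par
The proof in \cite{CM14} attaches to $(X,q)$ a curve $E$ of arithmetic genus one,
the \emph{parity curve}, and reads off the invariant from a $3$-torsion class on
$E$. Most of the work lies in controlling this class when $E$ or $X$ is special.
It takes an analysis of reducible and singular parity curves, signature by
signature, and further analyses on three Hirzebruch surfaces for hyperelliptic
and Gieseker--Petri special curves
\cite[Sections~5--7 and Appendix~B]{CM14}.\footnote{Section numbers refer to the
arXiv version of April 2012.} Recently Apisa and Aygun \cite{AA26} classified the
components of all strata of $k$-differentials by induction over the multi-scale
boundary. For the exceptional strata this bounds the number of components from
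above, and they appeal to \cite{CM14} for the existence of the extra ones. See
\cite[Section~3]{CY26} for a survey.
\par
We keep from \cite{CM14} the parity curve, its torsion class, and the plan of
building $X$ from $E$ after discarding loci of small dimension. The case analyses
disappear for three reasons.
\par
First, deformation invariance can be proved without $E$. Write
$\divisor(q)=3D-P$, where $P$ is the divisor of poles. Then $D$ moves if and only
if $D+R$ is canonical for some effective $R$, and in that case $3R+P$ is canonical
too. Each of these conditions has codimension at most $g-1$, and this already
forces the locus where $D$ moves to have full dimension at each of its points. As
a result we only ever need smooth parity curves. Second, in genus three $3D$ is
the base scheme of a pencil of cubics, so a smooth parity curve is supplied by
Bertini's theorem. Third, in genus four one parameter count disposes of all
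singular parity curves, on smooth and singular quadrics alike.
\par
The divisor $R$ already appears in the remarks closing Sections~6.2 and~7.2 of
\cite{CM14}, which sketch a second construction of the components on which $D$
moves. The determinantal bound is standard (compare \cite{FP18}). The equation we
use for a plane quartic is the classical generation of a curve by two pencils, and
the count on the quadric is in the spirit of the dimension estimates in
\cite{CH98}. We use no result of \cite{CM14} or \cite{AA26}, and no Rauzy classes.
The results of \cite{CM14} on sums of Lyapunov exponents are a separate matter and
are not treated here.
\par
Section~\ref{sec:back} fixes notation and describes the hyperelliptic components
and the space of parity curves. Section~\ref{sec:inv} proves deformation
invariance. The two theorems are proved in Sections~\ref{sec:g3}
and~\ref{sec:g4}, and the two parameter counts are carried out in
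Appendix~\ref{sec:counts}.

\section{Background on moduli spaces} \label{sec:back}

\subsection{Strata and hyperelliptic loci}
The eight strata correspond to the partitions $(m_1,\ldots,m_n)$ of $g$ for
$g=3,4$. We fix one of them and write
$$\divisor(q)=3D-P,\qquad D=\sum_{i=1}^n m_iz_i,$$
where $P$ is the pole $p$ if $g=3$ and $P=0$ if $g=4$. Thus $\deg D=g$ and
$\deg P=4-g$. The quotient $\PQ$ of the stratum by $\bC^*$ has the same connected
components as the stratum.
\par
The only fact about strata that we need is that $\QQ(d_1,\ldots,d_s)$ is a smooth
orbifold of pure dimension $2g-2+s$ (\cite{Vee90}, \cite{BCGGM19}). In our case,
\begin{equation} \label{eq:dim}
\PQ \text{ is smooth of pure dimension } g+n+1.
\end{equation}
As in \cite{CM14}, we refer to the upper semicontinuous function
\begin{equation} \label{eq:RR}
h(X,q)=h^0(X,D)=1+h^0(X,K_X-D)
\end{equation}
as the \emph{parity}. Let $\PQ^\reg$, $\PQ^\irr$ and $\PQ^\hyp$ be the loci where
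$h=1$, $h=2$ and $h\geq 3$, respectively.
\par
\begin{lemma} \label{le:hypcomp}
A pair $(X,q)$ lies in $\PQ^\hyp$ if and only if $X$ is hyperelliptic and
$\divisor(q)$ is a pullback under the double cover $\pi\colon X\to\PP^1$. This
locus is a connected component for the signatures $(6,6)$, $(6,3,3)$ and
$(3,3,3,3)$, and it is empty for the others.
\end{lemma}
\par
\begin{proof}
If $h\geq 3$, then by Clifford's theorem $g=4$, the curve $X$ is hyperelliptic and
$D=\pi^*(u+v)$ for some $u,v\in\PP^1$. Conversely, if $3D-P$ is a pullback, then
$\deg P$ is even, so $g=4$. Since $3$ is odd, $D$ is a pullback as well, and $h=3$.
\par
The canonical divisors of $X$ are the pullbacks of divisors of degree three. Hence
$3\pi^*(u+v)$ is the divisor of a quadratic differential, which is a square if and
only if $u=v$. For $u\neq v$ the signature is $(6,6)$, $(6,3,3)$ or $(3,3,3,3)$
according as two, one or none of $u,v$ are branch points. In each case the closed
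locus $\PQ^\hyp$ is irreducible of dimension $7+(n-2)$. By \eqref{eq:dim} it is a
connected component.
\end{proof}
\par
These are the hyperelliptic components of \cite{Lan04}. The remaining
differentials on hyperelliptic curves are negligible, as we show in
Appendix~\ref{sec:counthyp}.
\par
\begin{lemma} \label{le:hypsmall}
The pairs in $\PQ\setminus\PQ^\hyp$ with $X$ hyperelliptic form a locus of
dimension at most $n+3$, which is less than $\dim\PQ$.
\end{lemma}

\subsection{Elliptic curves with a torsion condition} \label{sec:torsion}
Let $E\subset\PP^{g-1}$ be a smooth plane cubic if $g=3$, and a smooth intersection
of two quadrics if $g=4$. Equivalently, $E$ is a curve of genus one embedded by a
complete linear system of degree $g$. Let $z_1,\ldots,z_n$ be distinct points of
$E$ and again put $D=\sum m_iz_i$. We call $(E,z_1,\ldots,z_n)$ a
\emph{configuration} if
$$\tau=\OO_E(D)\otimes\OO_E(-1)\quad\text{satisfies}\quad \tau^{\otimes 3}\cong\OO_E.$$
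It is \emph{irregular} if $\tau$ is trivial and \emph{regular} if $\tau$ has order
three.
\par
Let $Z\subset E$ be the subscheme $3D$ and let $V_Z$ be the space of cubic forms
vanishing on $Z$. Since $E$ is projectively normal and $\OO_E(3)(-Z)$ is trivial,
$V_Z$ is spanned by the cubics vanishing on $E$ and one more cubic, which cuts out
$Z$ on $E$. In particular $V_Z$ generates the ideal sheaf of $Z$, and its dimension
is $2$ for $g=3$ and $9$ for $g=4$.
\par
\begin{lemma} \label{le:config}
The regular and the irregular configurations are parameterized, with repetitions,
by non-empty connected complex manifolds $B^\reg$ and $B^\irr$. If $Z$ lies on a
smooth canonical curve $X\subset\PP^{g-1}$, then $h^0(X,D)$ equals $1$ for a
regular and $2$ for an irregular configuration.
\end{lemma}
\par
\begin{proof}
Let $k\in\{1,3\}$ be the order of $\tau$. With $z_1$ as origin we can write
$E=\bC/(\ZZ+t\ZZ)$ and $\tau=\OO_E([1/k]-[0])$ for some $t$ in the upper half
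plane. The points $z_2,\ldots,z_n$ only have to be distinct and non-zero. These
data determine $\OO_E(1)=\OO_E(D)\otimes\tau^{-1}$, and the embedding is given by
a basis of its sections. Each of these choices ranges over a connected manifold.
\par
On both $X$ and $E$, the divisor $D$ is the unique subscheme of $Z$ of length $m_i$
at $z_i$. The space of linear forms vanishing on it is therefore equal to both
$H^0(X,K_X-D)$ and $H^0(E,\tau^{-1})$. Now use \eqref{eq:RR}.
\end{proof}

\section{Deformation invariance of the parity} \label{sec:inv}

\begin{proposition} \label{prop:inv}
The loci $\PQ^\reg$, $\PQ^\irr$ and $\PQ^\hyp$ are open and closed in $\PQ$.
\end{proposition}
\par
\begin{proof}
The locus $\{h\geq2\}$ is a closed subvariety. By Lemma~\ref{le:hypcomp} it
suffices to show that it contains a neighborhood of every $(X,q)$ with $h=2$. By
\eqref{eq:dim} this follows if its dimension at $(X,q)$ is at least $g+n+1$.
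\par
By \eqref{eq:RR} there is a unique effective divisor $R$ of degree $g-2$ with
$D+R\sim K_X$. The identity
\begin{equation} \label{eq:key}
3(D+R)=(3D-P)+(3R+P)
\end{equation}
shows that $3R+P$ is also canonical. Let $T$ be the local deformation space of $X$
together with the points $z_1,\ldots,z_n$ and the effective divisors $P$ and $R$,
all moving independently. It is smooth of dimension
$$(3g-3)+n+(4-g)+(g-2)=3g+n-1.$$
An effective divisor $\Delta$ of degree $2g-2$ is canonical if and only if the
evaluation map $H^0(K_X)\to H^0(K_X|_\Delta)$ is not injective. In a family this is
a map of vector bundles of ranks $g$ and $2g-2$, so every component of its
degeneracy locus has codimension at most $g-1$ \cite[Chapter~II]{ACGH85}. Hence
the locus $T_0\subset T$ where both $D+R$ and $3R+P$ stay canonical has dimension
at least
$$(3g+n-1)-2(g-1)=g+n+1.$$
On $T_0$ we have $3D-P\sim 2K_X$ by \eqref{eq:key}. After shrinking $T$, the zeros
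and the pole stay distinct, and the differential stays a non-square, since being a
square is a closed condition. We obtain a map from $T_0$ to $\{h\geq2\}$. By
semicontinuity we may assume $h=2$ on its image. Then $D$ determines $R$, so the
map has finite fibers, and the dimension bound follows.
\end{proof}
\par
It remains to prove that $\PQ^\reg$ and $\PQ^\irr$ are non-empty and connected.

\section{Genus three: exceptional strata} \label{sec:g3}

\subsection{The parity curve}
We identify a non-hyperelliptic curve $X$ with its canonical image, a smooth plane
quartic. Then $q$ is a meromorphic section of $\OO_X(2)$.
\par
\begin{proposition} \label{prop:pencil}
Suppose that $X$ is not hyperelliptic, and let $\ell_1,\ell_2$ be a basis of the
linear forms vanishing at $p$. Then $X$ has an equation
\begin{equation} \label{eq:quartic}
F=\ell_1G_2-\ell_2G_1,
\end{equation}
where the cubics $G_1,G_2$ restrict to $q\ell_1,q\ell_2$ and span a pencil with
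base scheme $3D\subset X$. A general member $E$ of this pencil is smooth, and
$(E,z_1,\ldots,z_n)$ is a configuration.
\end{proposition}
\par
\begin{proof}
The sections $q\ell_j$ of $\OO_X(3)$ are holomorphic, so they are restrictions of
cubic forms $G_j$. The quartic $F$ in \eqref{eq:quartic} vanishes on $X$. It is not
zero, for otherwise $\ell_1$ would divide $G_1$ and $q$ would be holomorphic. So
$F$ defines $X$. Consequently the scheme $\{G_1=G_2=0\}$ lies in $X$, where it is
the divisor $\divisor(q)+p=3D$.
\par
At $z_i$ we have $0\neq dF=\ell_1\,dG_2-\ell_2\,dG_1$, so some member of the pencil
is smooth at $z_i$. By Bertini's theorem a general member $E$ is smooth everywhere.
Any other member cuts out the base scheme on $E$, so $\OO_E(3D)\cong\OO_E(3)$.
\end{proof}

\subsection{Construction of components}
For $\bullet\in\{\reg,\irr\}$ consider the vector bundle over $B^\bullet$ of tuples
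$(G_1,G_2,\ell_1,\ell_2)$ with $G_j\in V_Z$ and $\ell_j$ linear forms. Let
$S^\bullet$ be the subset where \eqref{eq:quartic} defines a smooth quartic $X$ and
$\ell_1,\ell_2$ have no common zero on $Z$.
\par
\begin{proposition} \label{prop:S3}
The space $S^\bullet$ is non-empty and connected. The formula
$q=G_1/\ell_1=G_2/\ell_2$ on $X$ defines a continuous map
$S^\bullet\to\PQ^\bullet$.
\end{proposition}
\par
\begin{proof}
Fix a configuration and a basis $G_1,G_2$ of $V_Z$. As the $\ell_j$ vary, the
quartics \eqref{eq:quartic} form a linear system whose only base points are the
$z_i$. The union of $E$ and a general line is a member that is smooth at these
points. By Bertini's theorem a general choice of $\ell_1,\ell_2$ gives a point of
$S^\bullet$. So $S^\bullet$ is the complement of a proper closed analytic subset in
a connected manifold, and hence connected.
\par
At any point of $S^\bullet$ the form $F$ is irreducible. Hence $G_1,G_2$ are a
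basis of $V_Z$, and $\ell_1,\ell_2$ have a single common zero $p$, which lies on
$X\setminus Z$. On $X$ the pair $(G_1,G_2)=q\cdot(\ell_1,\ell_2)$ cuts out $Z=3D$,
so $\divisor(q)=3D-p$. In particular $q$ is not a square. Its parity is given by
Lemma~\ref{le:config}.
\end{proof}
\par
\begin{proof}[Proof of Theorem~\ref{thm:g3}]
By Lemma~\ref{le:hypcomp} and Proposition~\ref{prop:inv}, $\PQ$ is the disjoint
union of the open sets $\PQ^\reg$ and $\PQ^\irr$. By Proposition~\ref{prop:pencil}
the image of $S^\bullet$ contains every point of $\PQ^\bullet$ with $X$
non-hyperelliptic, so it is dense in $\PQ^\bullet$ by Lemma~\ref{le:hypsmall}. It
is non-empty and connected by Proposition~\ref{prop:S3}, and therefore so is
$\PQ^\bullet$.
\end{proof}
\par
\begin{remark}
The two components are also distinguished by adjacency to $\QQ(8)$
\cite{Lan08,CM14}, and this is easy to recover. Let $(X,q)\in\QQ(8)$ with
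$\divisor(q)=8z$. If $h^0(X,3z)\geq2$, then $K_X\sim3z+r$ with $2r\sim 2z$. So
either $r=z$, or $z$ is a Weierstrass point of a hyperelliptic curve. In both cases
$K_X\sim 4z$ and $q$ is a square, which is excluded. By semicontinuity $\PQ^\irr$
is not adjacent to $\QQ(8)$. On the other hand, $3D-p\sim 2K_X$ imposes at most
three conditions on a curve with $n+1$ possibly coinciding points. The solutions
near $z_1=\cdots=z_n=p=z$ thus have dimension at least $n+4$, while those with
coinciding points lie in projectivized strata of dimension at most $n+3$. Hence
$\PQ^\reg$ is adjacent to $\QQ(8)$.
\end{remark}

\section{Genus four: exceptional strata} \label{sec:g4}

\subsection{The parity curve}
A non-hyperelliptic curve of genus four is a complete intersection
$X=\{G_1=F=0\}\subset\PP^3$ of a quadric and a cubic. The quadric $Q=\{G_1=0\}$ is
unique, and it is either smooth or a cone over a smooth conic. The differential $q$
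is the restriction of a quadratic form $G_2$, unique modulo $G_1$. The
\emph{parity curve} of $(X,q)$ is the scheme $E=\{G_1=G_2=0\}$.
\par
The scheme $X\cap E$ is the divisor $3D$ on $X$, and it is cut out on $E$ by $F$.
So $(E,z_1,\ldots,z_n)$ is a configuration whenever $E$ is smooth. The next lemma,
proved in Appendix~\ref{sec:countsing}, says that this is the general case.
\par
\begin{lemma} \label{le:singsmall}
The pairs in $\PQ$ with $X$ non-hyperelliptic and $E$ singular form a locus of
dimension at most $n+4$, which is less than $\dim\PQ$.
\end{lemma}

\subsection{Construction of components}
For $\bullet\in\{\reg,\irr\}$ consider the vector bundle over $B^\bullet$ of
triples $(G_1,G_2,F)$, where the $G_j$ are quadratic forms vanishing on $E$ and
$F\in V_Z$. Let $S^\bullet$ be the subset where $G_1,G_2$ are independent and the
scheme $X=\{G_1=F=0\}$ is a smooth curve.
\par
\begin{proposition} \label{prop:S4}
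The space $S^\bullet$ is non-empty and connected. The formula $q=G_2|_X$ defines a
continuous map $S^\bullet\to\PQ^\bullet$.
\end{proposition}
\par
\begin{proof}
Fix a configuration. Every quadric through $E$ is smooth along $E$, so a general
one, $Q=\{G_1=0\}$, is smooth by Bertini's theorem. The space $V_Z$ cuts out a
linear system on $Q$ whose only base points are the $z_i$. The union of $E$ and a
general plane section is a member that is smooth at these points, so a general
member is smooth. As before, $S^\bullet$ is the complement of a proper closed
analytic subset in a connected manifold.
\par
At any point of $S^\bullet$ the curve $X$ is a canonical curve of genus four. It
does not contain $E$, so $F$ cuts out exactly $Z$ on $E$, and $\divisor(q)=3D$. If
$q$ were a square, then $G_2$ would be the square of a linear form modulo $G_1$,
and $E$ would be non-reduced. The parity is given by Lemma~\ref{le:config}.
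\end{proof}
\par
\begin{proof}[Proof of Theorem~\ref{thm:g4}]
By Lemma~\ref{le:hypcomp} and Proposition~\ref{prop:inv}, the complement of the
hyperelliptic component, if there is one, is the disjoint union of the open sets
$\PQ^\reg$ and $\PQ^\irr$. The image of $S^\bullet$ contains every point of
$\PQ^\bullet$ with $X$ non-hyperelliptic and $E$ smooth, so it is dense in
$\PQ^\bullet$ by Lemmas~\ref{le:hypsmall} and~\ref{le:singsmall}. It is non-empty
and connected by Proposition~\ref{prop:S4}, and therefore so is $\PQ^\bullet$.
\end{proof}

\appendix

\section{Dimension counts for the exceptional strata} \label{sec:counts}

\subsection{Hyperelliptic curves} \label{sec:counthyp}

\begin{proof}[Proof of Lemma~\ref{le:hypsmall}]
Write $X$ as $y^2=f$ with $f$ a binary form of degree $2g+2$, and let $\overline P$
be the conjugate of $P$. The effective divisor
$3D+\overline P=\divisor(q)+P+\overline P$ belongs to $|(g+2)g^1_2|$. It is
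therefore the zero divisor of a section $A+\ell y$, where $A$ and $\ell$ are binary
forms of degrees $g+2$ and $1$. By Lemma~\ref{le:hypcomp} it is not a pullback, so
$\ell\neq0$.
\par
Choose an affine coordinate $x$ on $\PP^1$ that vanishes at the zero of $\ell$ and
is finite at the zeros and the pole of $q$. There is a two-parameter family of such
coordinates. After rescaling the section and $y$, we have $\ell=x$ and the norm
$N=A^2-x^2f$ of the section is monic:
$$N=(x-x(p))^{4-g}\prod_{i=1}^n(x-x(z_i))^{3m_i}.$$
The $n+4-g$ labeled roots of $N$ and the $g+3$ coefficients of $A$ determine $f$,
hence $X$ and $\divisor(q)$. These $n+7$ parameters satisfy
$A^2\equiv N \pmod{x^2}$, which imposes at least two conditions. Indeed, if
$N(0)\neq0$, then $A$ modulo $x^2$ is determined up to sign. If $N(0)=0$, then one
of the roots is zero and $A(0)=0$. Finally, for given $X$ the polynomial $f$
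determines the coordinate $x$ up to finitely many choices. The locus thus has
dimension at most $(n+7)-2-2=n+3$.
\end{proof}

\subsection{Singular parity curves} \label{sec:countsing}

\begin{proof}[Proof of Lemma~\ref{le:singsmall}]
Fix the quadric $Q$, which is $\PP^1\times\PP^1$ or the cone $\PP(1,1,2)$. Its
group of projective automorphisms has dimension $6$ or $7$, respectively, and acts
with finite stabilizers on the pairs $(X,E)$. So it suffices to show that the pairs
with $E$ singular depend on at most $n+10$ parameters on the smooth quadric, and on
at most $n+11$ on the cone.
\par
The Weil divisor class group of $Q$ is $\ZZ^2$ or $\ZZ$. The sections of a class of
degree $e$ in $\PP^3$ are the forms of some bidegree $(a,e-a)$, or the forms of
weighted degree $e$. Counting monomials,
\begin{equation} \label{eq:sections}
\text{a class of degree } e=1,2,3,4 \text{ has } h^0\leq 2,4,6,9,
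\text{ respectively.}
\end{equation}
\par
Let $C$ be the reduced curve underlying $E$. It is connected, because $E$ is a
complete intersection. Let $d$ be its degree and $c$ the number of its irreducible
components. We cannot have $E=2E'$, since $E'$ would be a plane section and $q$ a
square. Hence $d\geq3$, unless $E=3L+L'$ for two distinct lines. The latter happens
only on the cone, as $E$ has bidegree $(2,2)$ on the smooth quadric. Moreover, if
$c=1$, then $E=C$ is a singular irreducible quartic. We count the pairs $(X,E)$ in
three steps.
\par
\emph{The curve $E$ depends on at most $2d-c$ parameters.} A component of degree
$e$ depends on at most $2e-1$ parameters. For $e\leq3$ this is
\eqref{eq:sections}. For $e=4$ it holds because the general member of
$|\OO_Q(2)|\cong\PP^8$ is smooth.
\par
\emph{Given $E$, the restriction $F|_C$ up to scale depends on at most $n+c-2$
parameters.} Its zero set is $\{z_1,\ldots,z_n\}$. Pulling back to the
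normalization of $C$, we see that it is determined by these points, by finitely
many choices of multiplicities, and by one constant on each component. This makes
$n+c-1$ parameters up to scale, and at least one of them is always lost. If some
$z_i$ is a singular point of $C$, then it cannot move. If not, and $c\geq2$, then
$F$ is non-zero where components meet, so one constant determines the others. If
not, and $c=1$, then $\sum 3m_iz_i$ has a fixed value in the group law on the
smooth locus of $E$, which is $\bC^*$ or $\bC$. So $z_2,\ldots,z_n$ determine $z_1$
up to finitely many choices.
\par
\emph{Given $F|_C$, the curve $X$ depends on at most $4$, $6$ or $9$ parameters for
$d=4$, $3$ or $2$, respectively.} Two sections of $\OO_Q(3)$ that agree on $C$
differ by a section of $\OO_Q(3)(-C)$. This class has degree $6-d$, and
\eqref{eq:sections} applies.
\par
The first two steps contribute $n+2d-2$. The total is therefore at most $n+10$ for
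$d=4$ and for $d=3$. It is at most $n+11$ for $d=2$, which occurs only on the cone.
\end{proof}

\end{document}
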